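\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\I}{i}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Teichm\"uller disks with circle limit set]{Teichm\"uller disks with circle limit set:\\ a short proof of finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenzhen proved that, in each genus and modulo the mapping class group, only finitely many Teichm\"uller disks accumulate on a circle in the Thurston boundary. We give a short proof of this theorem. The intermediate value theorem and a trace identity take the place of thick--thin analysis and twisting estimates.
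\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq 2$, and compactify its Teichm\"uller space $T(S)$ by Thurston's sphere $\PMF$ of projective measured foliations. A nonzero holomorphic quadratic differential $q$ on $X\in T(S)$ generates a Teichm\"uller disk $D(X,q)\subset T(S)$. Its \emph{limit set} $\Lambda(X,q)$ is the set of its accumulation points in $\PMF$.

Almost every ray from $X$ in this disk converges to its own vertical foliation (\cite{KMS}, \cite{Ma82}). It follows that $\Lambda(X,q)$ contains the circle $C(X,q)$ formed by the directional foliations of $q$. It can be much larger, since a single ray may already have many accumulation points (\cite{Le08}, \cite{LMR}). Lenzhen showed that the limit set is a circle for normal square-tiled surfaces, and that this behavior is exceptional.

\begin{theorem}[Lenzhen {\cite[Theorem 1.2]{Le25}}]\label{main}
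For each $g\geq 2$, the Teichm\"uller disks in $T(S)$ whose limit set is homeomorphic to a circle form finitely many orbits of the mapping class group.
\end{theorem}

Our purpose is to prove this theorem more simply. We keep the outline of \cite{Le25}, the only earlier proof we know of. Every direction with a cylinder is filled by cylinders of one height, so the surface is tiled by congruent parallelograms, and a cylinder of definite height bounds the number of tiles.

Most of the work in \cite{Le25} goes into the first assertion. To exclude a minimal component parallel to a cylinder, Lenzhen uses Rafi's thick--thin decomposition \cite{Ra} to build a sequence of curves in that component, passes to a limiting foliation, and compares the resulting growth of lengths with the contribution of a collar. This requires control of twisting along the ray. Equality of heights then comes from Masur's theorem on limits of Strebel rays \cite{Ma82}.

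We need none of these tools, because we do not approach the boundary along the ray. The intermediate value theorem gives points of the disk at which a chosen curve crosses the core of the cylinder at a right angle. There an exact formula shows that the core is exponentially short. This one estimate excludes minimal components and also equalizes the heights (Proposition \ref{heights}). The argument uses the hypothesis on the whole disk, so it does not reprove Lenzhen's statement about individual rays \cite[Proposition 3.4]{Le25}.

For the existence and size of cylinders, \cite{Le25} quotes theorems of Masur \cite{Ma86} and Vorobets \cite{Vo}. We could do the same, but the statement we need has a short proof, which we include (Lemma \ref{tall}). Beyond standard facts about lengths and foliations, our only input is the theorem of Kerckhoff, Masur and Smillie. As in \cite{Le25}, it serves only to show that $C(X,q)\subset\Lambda(X,q)$.

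\section{Preliminaries}

This section fixes notation and lists the facts used later. General references are \cite{Bu}, \cite{FLP} and \cite{St}.

\subsection{Lengths and the Thurston boundary}
Curves are closed and are taken up to free homotopy. They need not be simple. We write $\Hyp_Y$ and $\Ext_Y$ for hyperbolic and extremal length on $Y\in T(S)$. For a simple curve $\beta$, the number $\Ext_Y(\beta)$ is at least the squared length of $\beta$ in any conformal metric of area $1$, and at most the inverse modulus of any embedded annulus with core $\beta$. Maskit's inequalities \cite{Mk} state that
\begin{equation}\label{maskit}
\tfrac1\pi\Hyp_Y(\beta)\leq\Ext_Y(\beta)\leq\tfrac12\Hyp_Y(\beta)\,e^{\Hyp_Y(\beta)/2}.
\end{equation}
In particular $\Ext_Y(\beta)\leq e^{\Hyp_Y(\beta)}$. If $\gamma_1,\dots,\gamma_m$ are distinct disjoint simple curves, the collar lemma \cite[Chapter 4]{Bu} gives
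\begin{equation}\label{collar}
\Hyp_Y(\beta)\geq 2\sum_j\I(\beta,\gamma_j)\log\frac{1}{\Hyp_Y(\gamma_j)}.
\end{equation}
By Bers' theorem \cite[Chapter 5]{Bu}, every $Y$ has a pants decomposition whose curves have hyperbolic length at most a constant $B_g$.

Both lengths extend continuously to the space $\MF$ of measured foliations (see \cite{Bo} and \cite{Ke}). If $Y_n\to[G]\in\PMF$, there are \emph{scaling factors} $s_n\to\infty$ such that
\begin{equation}\label{thurston}
\frac{\Hyp_{Y_n}(\beta)}{s_n}\to\I(\beta,G)
\qquad\text{and}\qquad
\frac{\Hyp_{Y_n}(E_n)}{s_n}\to\I(E,G)
\end{equation}
for every curve $\beta$ and every convergent sequence $E_n\to E$ in $\MF$. This is the continuity of the intersection number of geodesic currents \cite{Bo}.

\subsection{Flat surfaces and Teichm\"uller disks}
A \emph{flat surface} is a pair $(X,q)$ as above, always scaled to have area $1$. We do not assume that $q$ is the square of a $1$-form. Its zero set $\Sigma$ has between $1$ and $4g-4$ points. Away from $\Sigma$ we have $q=dz^2$ in natural coordinates, which are unique up to $z\mapsto\pm z+\mathrm{const}$. A \emph{cylinder} is a maximal open annulus of parallel closed geodesics avoiding $\Sigma$. Its two sides are unions of saddle connections, and its \emph{height} is its area divided by its circumference.

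The group $SL(2,\RR)$ acts linearly on natural coordinates, and $D(X,q)$ is the image in $T(S)$ of the orbit of $(X,q)$. Its points are the surfaces $X_{t,\theta}$, for $t\geq0$ and $\theta\in\RR/\pi\ZZ$, with coordinates
\[
e^t\operatorname{Re}(e^{i\theta}z)+ie^{-t}\operatorname{Im}(e^{i\theta}z).
\]
Let $F_\theta$ be the measured foliation $|\operatorname{Re}(e^{i\theta}dz)|$, so that $F_0$ is vertical. It depends continuously on $\theta$, and $\I(F_\theta,F_{\theta'})=|\sin(\theta-\theta')|$. Hence the classes $[F_\theta]$ form an embedded circle $C(X,q)\subset\PMF$. Since a hyperbolic metric on $S$ has area $4\pi(g-1)$,
\begin{equation}\label{decay}
\Hyp_{X_{t,\theta}}(F_\theta)^2\leq4\pi(g-1)\Ext_{X_{t,\theta}}(F_\theta)=4\pi(g-1)e^{-2t}.
\end{equation}

The number $\I(\beta,F_\theta)$ is the least transverse measure of a loop representing $\beta$. It is attained by any representative that avoids $\Sigma$ and is topologically transverse to $F_\theta$. If $F_\theta$ has zero intersection with every curve of a pants decomposition, then it is a weighted multicurve. In that case its cylinders \emph{fill} the surface, meaning that their closures cover it, and $F_\theta=\sum h_j\gamma_j$, where $\gamma_j$ are the cores and $h_j$ the heights.

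\begin{theorem}[\cite{KMS}]\label{kms}
For almost every $\theta$, the foliation $F_\theta$ has no saddle connection and is uniquely ergodic.
\end{theorem}

For such $\theta$, the only measured foliations having zero intersection with $F_\theta$ are its multiples (see \cite{Ma82}).

\section{Properties of a disk whose limit set is a circle}

We begin with an observation of Lenzhen \cite[Lemmas 1.1, 3.2 and 4.1]{Le25}, stated for sequences in place of rays. The proof is essentially hers.

\begin{lemma}\label{boundary}
Suppose that $\Lambda(X,q)$ is a circle. If $t_n\to\infty$ and $\theta_n\to\theta$, then $X_{t_n,\theta_n}\to[F_\theta]$.
\end{lemma}

\begin{proof}
By \eqref{thurston} and \eqref{decay}, every accumulation point $[G]$ of such a sequence satisfies $\I(F_\theta,G)=0$. By Theorem \ref{kms}, this forces $[G]=[F_\theta]$ for almost every $\theta$. So the closed set $\Lambda(X,q)$ contains $C(X,q)$. No proper subset of a circle is a circle, hence $\Lambda(X,q)=C(X,q)$. For arbitrary $\theta$ we now know that $[G]=[F_{\theta'}]$ for some $\theta'$, and $\I(F_\theta,G)=0$ gives $\theta'=\theta$.
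\end{proof}

The next lemma is a form of the classical formula for right-angled pentagons \cite[Chapter 2]{Bu}. Its hypothesis says that the axes of $a$ and $b$ are perpendicular.

\begin{lemma}\label{trace}
Let $a,b\in\pi_1(S)$ be nontrivial, and let $Y\in T(S)$ satisfy $\Hyp_Y(ab)=\Hyp_Y(a^{-1}b)$. Then
\[
\sinh\frac{\Hyp_Y(a)}2\,\sinh\frac{\Hyp_Y(b)}2=\cosh\frac{\Hyp_Y(aba^{-1}b^{-1})}4 .
\]
\end{lemma}

\begin{proof}
An element of length $\ell$ lifts to a matrix in $SL(2,\RR)$ of trace $\pm2\cosh(\ell/2)$. After conjugating, represent $a$ by $A=\operatorname{diag}(\lambda,\lambda^{-1})$ with $\lambda>1$, and $b$ by $B=\left(\begin{smallmatrix}u&x\\y&v\end{smallmatrix}\right)$. The hypothesis reads $|\lambda u+\lambda^{-1}v|=|\lambda^{-1}u+\lambda v|$, so $u^2=v^2$. As $\tr B\neq0$, we get $u=v$ and $xy=u^2-1=\sinh^2(\Hyp_Y(b)/2)$. Therefore
\[
\tr(ABA^{-1}B^{-1})=2-(\lambda-\lambda^{-1})^2xy=2-4\sinh^2\frac{\Hyp_Y(a)}2\sinh^2\frac{\Hyp_Y(b)}2 .
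\]
This trace is less than $2$, so it equals $-2\cosh(\ell/2)=2-4\cosh^2(\ell/4)$, where $\ell$ is the length of the commutator.
\end{proof}

We come to the main step.

\begin{proposition}\label{heights}
Suppose that $\Lambda(X,q)$ is a circle. If a direction on $(X,q)$ contains a cylinder, then the cylinders in this direction fill the surface and all have the same height.
\end{proposition}

\begin{proof}
Rotate so that the direction is vertical, and put $F=F_0$. Let $U=(0,h)\times\RR/c\ZZ$ be a vertical cylinder of largest height, with core $\gamma$.

\smallskip
\emph{Step 1: a curve crossing $U$.}
Apply Poincar\'e recurrence to the straight-line flow on horizontal unit vectors. It gives a horizontal segment $\tau$, avoiding $\Sigma$, that starts by leaving $U$ through its right side and ends on entering $U$ through its left side. (It may cross $U$ in between.) Let $L$ be its length. Join the end of $\tau$ to its start by a straight segment $\sigma$ across $U$, with displacement $(h,y)$, and let $b=\sigma\tau\in\pi_1(S)$. Represent $\gamma$ by the left side of $U$, oriented upward.

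The loop $\gamma^kb$ is obtained by replacing $\sigma$ with the segment of displacement $(h,y+kc)$. For $|k|\leq1$ and $\theta$ near $0$ this loop is transverse to $F_\theta$, so
\begin{equation}\label{cross}
\I(\gamma^kb,F_\theta)=(L+h)\cos\theta-(y+kc)\sin\theta .
\end{equation}
In particular $\I(b,F)=L+h$, and $b$ is nontrivial. As in \cite{Le25}, we compare $b$ with a curve from which the crossing of $U$ has been removed. We use the commutator $\delta=\gamma b\gamma^{-1}b^{-1}$. It is freely homotopic to $(\sigma^{-1}\gamma\sigma)\tau\gamma^{-1}\tau^{-1}$, and $\sigma^{-1}\gamma\sigma$ is homotopic, rel endpoints, to the right side of $U$. Both sides of $U$ are vertical, so
\begin{equation}\label{comm}
\I(\delta,F)\leq2L .
\end{equation}

\smallskip
\emph{Step 2: the core becomes exponentially short.}
Consider the continuous function $Y\mapsto\Hyp_Y(\gamma b)-\Hyp_Y(\gamma^{-1}b)$. For small $\theta\neq0$, Lemma \ref{boundary} and \eqref{cross} show that at $X_{t,\theta}$ it has the sign of $-\theta$ once $t$ is large. For each large $n$, choose $t_n\geq n$ so that it has opposite signs at $X_{t_n,1/n}$ and $X_{t_n,-1/n}$. It then vanishes at some $Y_n=X_{t_n,\theta_n}$ with $|\theta_n|<1/n$.

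By Lemma \ref{boundary} again, $Y_n\to[F]$. Let $s_n$ be the scaling factors. By \eqref{cross} and \eqref{comm},
\[
\Hyp_{Y_n}(b)=(L+h+o(1))s_n,\qquad \Hyp_{Y_n}(\delta)\leq(2L+o(1))s_n .
\]
Lemma \ref{trace} now gives
\begin{equation}\label{short}
\Hyp_{Y_n}(\gamma)\leq\frac{2\cosh(\Hyp_{Y_n}(\delta)/4)}{\sinh(\Hyp_{Y_n}(b)/2)}\leq e^{-(h/2+o(1))s_n}.
\end{equation}

The affine map from $(X,q)$ to the flat surface at $Y_n$ multiplies the lengths of vertical segments by some $\epsilon_n>0$. It preserves area, so it divides distances between vertical lines by $\epsilon_n$. The flat length of $\gamma$ on $Y_n$ is $\epsilon_nc$, so $\epsilon_n^2c^2\leq\Ext_{Y_n}(\gamma)$. With \eqref{maskit} and \eqref{short} this yields
\begin{equation}\label{key}
\epsilon_n^2\leq e^{-(h/2+o(1))s_n}.
\end{equation}

\smallskip
\emph{Step 3: the cylinders fill.}
A simple curve $\beta$ has flat length at least $\I(\beta,F)/\epsilon_n$ on $Y_n$. Hence, for all $\beta$ and $n$,
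\begin{equation}\label{gap}
\I(\beta,F)^2\leq\epsilon_n^2\Ext_{Y_n}(\beta)\leq\epsilon_n^2\,e^{\Hyp_{Y_n}(\beta)}.
\end{equation}
For fixed $\beta$, the right side is at most $e^{(\I(\beta,F)-h/2+o(1))s_n}$ by \eqref{key}. Letting $n\to\infty$, we see that every simple curve with $\I(\beta,F)<h/2$ has $\I(\beta,F)=0$.

Now fix $n$ with $\epsilon_n^2e^{B_g}<h^2/4$, and take a Bers pants decomposition of $Y_n$. By \eqref{gap} each of its curves has $\I(\beta,F)<h/2$, and so $\I(\beta,F)=0$. Thus the vertical cylinders fill, and $F=\sum h_j\gamma_j$.

\smallskip
\emph{Step 4: the heights are equal.}
Let $c_j$ be the circumference of the $j$th cylinder on $(X,q)$. Its modulus on $Y_n$ is $h_j/(\epsilon_n^2c_j)$, so \eqref{maskit} and \eqref{key} give $\Hyp_{Y_n}(\gamma_j)\leq e^{-(h/2+o(1))s_n}$. Insert this in \eqref{collar}, divide by $s_n$ and let $n\to\infty$. For every simple curve $\beta$ we obtain
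\[
\sum_jh_j\I(\beta,\gamma_j)=\I(\beta,F)\geq h\sum_j\I(\beta,\gamma_j).
\]
All the $h_j$ are at most $h$, and each $\gamma_j$ is crossed by some $\beta$. Hence $h_j=h$ for all $j$.
\end{proof}

\section{Finiteness of disks with small limit sets}

It remains to bound the number of tiles, and for this we need a cylinder of definite height. Up to the value of the constant, the next lemma follows from \cite[Theorem 1.3]{Vo}, after passing to the orientation double cover if necessary. The first paragraph of its proof is an argument of Masur and Smillie \cite{MS}, and the repeated contraction is that of Smillie \cite{Sm} and Vorobets \cite{Vo}. We shorten it by asking saddle connections to be independent in homology, not disjoint.

\begin{lemma}\label{tall}
Every flat surface of genus $g$ and area $1$ has a cylinder of height greater than $\eta=(60g)^{-2^{6g}}$.
\end{lemma}

\begin{proof}
First suppose that some point of a flat surface is at distance at least $2$ from $\Sigma$. The exponential map at this point is a local isometry $f$ on $\{|z|<2\}$. The unit disk has area greater than $1$, so it contains points $u\neq v$ with $f(u)=f(v)$. For one choice of sign, $f(u+z)=f(v\pm z)$ for small $z$, and hence for all $|z|<1$. The minus sign would contradict local injectivity at $(u+v)/2$. So the segments $[u+z,v+z]$, $|z|<1$, map to a band of parallel closed geodesics, and there is a cylinder of height at least $2$.

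It follows that \emph{if all cylinders have height at most $1$, then $H=H_1(S,\Sigma;\RR)$ is spanned by saddle connections of length at most $5$}. Indeed, cut a path with ends in $\Sigma$ into pieces of length at most $1$, join each cut point to $\Sigma$ by a path of length at most $2$, and pull the resulting paths tight.

Now assume that all cylinders of $(X,q)$ have height at most $\eta$. Put $r_k=\eta^{2^{-k}}$, so that $r_k=r_{k+1}^2<1$, and let $d=\dim H=2g+|\Sigma|-1<6g$. We claim that for $0\leq k\leq d$, some surface in the $SL(2,\RR)$-orbit of $(X,q)$ has
\begin{itemize}
\item all its cylinders of height at most $r_k$, and
\item $k$ saddle connections of length at most $5r_k$ that are independent in $H$.
\end{itemize}
For $k=0$ this is our assumption. Given such a surface with $k<d$, choose a saddle connection of length at most $5$ independent of the previous ones. Multiply lengths in its direction by $r_{k+1}$, and in the perpendicular direction by $1/r_{k+1}$. Its length becomes at most $5r_{k+1}$, while all other lengths and heights grow by a factor of at most $1/r_{k+1}$. This proves the claim.

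For $k=d$, the saddle connections and $\Sigma$ form a finite graph $\Gamma$ of length at most $5dr_d<1/2$. The map $H_1(\Gamma,\Sigma;\RR)\to H$ is onto, and every component of $\Gamma$ meets $\Sigma$. So $H_1(S,\Gamma;\RR)=0$, and by duality $H^1(S\smallsetminus\Gamma;\RR)=0$. Each component of $S\smallsetminus\Gamma$ is therefore a disk without zeros, and has a single-valued natural coordinate $x+iy$. Its area $\oint x\,dy$ is at most the square of its perimeter. The perimeters add up to less than $1$, so the total area is less than $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Lambda(X,q)$ is a circle. We may move $(X,q)$ by $SL(2,\RR)$, since this does not change the disk. By Lemma \ref{tall} and Proposition \ref{heights}, some direction is filled by cylinders of a common height. Apply an element of $SL(2,\RR)$ that makes this height exactly $\eta$. By Lemma \ref{tall}, the new surface has a cylinder of height $h>\eta$, necessarily in a second direction. By Proposition \ref{heights}, that direction is filled by cylinders of height $h$.

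Cut along all saddle connections in the two directions. Each piece is a component of the intersection of two cylinders, one from each family. It is thus a parallelogram with sides in these directions and with heights $\eta$ and $h$. The pieces are congruent, are glued edge to edge, and have area at least $\eta h>\eta^2$. So there are fewer than $\eta^{-2}$ of them, and an element of $SL(2,\RR)$ turns them into equal squares with horizontal and vertical sides.

Up to isomorphism, only finitely many flat surfaces of area $1$ can be glued in this way from fewer than $\eta^{-2}$ squares. Isomorphic flat surfaces generate disks that differ by a mapping class. Since $\eta$ depends only on $g$, the theorem follows.
\end{proof}

\end{document}
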